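# The symplectic leaves of the Foth–Lu Poisson structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foth and Lu attached to each real form $G_0$ of a complex semisimple group $G$ a Poisson structure on $G/B$, and computed the dimensions of its symplectic leaves. We classify the leaves, for every real form and every flag manifold $G/P$. We give a combinatorial formula for the number of connected components of the intersection of a $G_0$-orbit with a Bruhat cell in $G/B$. For a nonempty intersection this number is a power of two, at most $2^{\lfloor \operatorname{rank}G/2\rfloor}$, and the bound is sharp. Each component fibres over an explicit abelian Lie group, and the fibres are exactly the symplectic leaves.

## 1. Introduction

Let $G$ be a connected, simply connected complex semisimple group, $B=HN$ a Borel subgroup and $X=G/B$. Let $c$ be the conjugation of a compact form $G_c$, with $c(H)=H$. Let $\theta$ be a holomorphic involution (possibly trivial) that commutes with $c$ and preserves $B$ and $H$. Put
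$$\tau=\theta c,\qquad G_0=G^\tau,\qquad K=G^\theta,\qquad K_0=K\cap G_c .$$
In the notation of [FL], our $c,\theta,\tau$ are $\theta,\gamma_v,\tau_v$. Every Vogan diagram $v$ is allowed.

The splitting $\mathfrak g=\mathfrak g_0\oplus(\mathfrak h^{-\tau}+\mathfrak n)$ is Lagrangian for the imaginary part of the Killing form. It defines the Foth–Lu Poisson structure $\Pi$ on $X$. Every $G_0$-orbit $\mathcal O$ and every Bruhat cell $\mathcal C_w=BwB/B$ is a union of symplectic leaves.

**Previously known results.**

* Foth and Lu [FL, Theorem 4.1] showed that all leaves in $\mathcal O\cap\mathcal C_w$ have the same dimension, and computed it. They also showed that the connected Cartan subgroup $H^\tau$ permutes the leaves in each connected component transitively.
* Lu and Yakimov [LY] extended regularity and the rank formula to a large class of Lagrangian splittings. Their results describe the leaves as the connected components of certain intersections of orbits. They do not determine those components for real forms.
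* Evens and Lu [EL, Theorem 2.1], motivated by $\Pi$, determined when $\mathcal O\cap\mathcal C_w$ is nonempty.

For holomorphic analogues more is known. The corresponding orbit intersections are connected [EL2, LY], and individual leaves have been determined for double Bruhat cells and their generalizations [KZ, LMY]. These results do not cover general real forms, for which connectedness fails.

**What is new.** To my knowledge, two questions have remained open for general real forms: how many components does $\mathcal O\cap\mathcal C_w$ have, and what is the space of leaves of each component? Theorem 1 answers both. It also determines the stabilizer of each leaf in $H^\tau$, including its component group.

## 2. The main theorem

### Standard facts about orbits

Let $Y$ be the coroot lattice, identified with $\pi_1(H)$. Put $\mathfrak a=Y\otimes\mathbb R$, with the Killing inner product. Choose representatives $\dot y\in G_c$ for the elements $y$ of the Weyl group $W$. We use the following facts.

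**(F1)** The fixed group of an involution of a simply connected semisimple group is connected [St]. The derived group of a Levi subgroup of $G$ is simply connected.

**(F2)** *Matsuki duality* [M, MUV]. There is a bijection $\mathcal O\leftrightarrow Q$ between $G_0$-orbits and $K$-orbits in $X$ such that $\mathcal O\cap Q$ is a single $K_0$-orbit. The union of these intersections is the set of points $gB$ with $g\in G_c$ and $\theta(g)^{-1}g\in N_G(H)$.

We call such a $g$ a *representative* of $\mathcal O$ and of $Q$. It is unique up to left multiplication by $K_0$ and right multiplication by $H\cap G_c$. Put
$$\theta_g=\operatorname{Ad}(g)^{-1}\,\theta\,\operatorname{Ad}(g),\qquad \tau_g=\theta_g\,c .$$
Their restrictions to $H$ depend only on $Q$ and are denoted $\theta_Q$ and $\sigma_Q$. Let $\mathfrak a_Q^\pm$ be the $\pm1$-eigenspaces of $\theta_Q$, and put $Y_Q^-=Y\cap\mathfrak a_Q^-$.

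**(F3)** *The Matsuki flow* [MUV]. There is a smooth flow on $X$ that preserves all $K$-orbits and all $G_0$-orbits, and under which each point of $\mathcal O$ converges to a point of $\mathcal O\cap Q$.

A root $\alpha$ is *imaginary* for $Q$ if $\theta_Q\alpha=\alpha$, *real* if $\theta_Q\alpha=-\alpha$, and *complex* otherwise. An imaginary root is *compact* if $\theta_g$ is trivial on $\mathfrak g_\alpha$, and *noncompact* otherwise. A complex simple root is an *ascent* if $\theta_Q\alpha>0$ and a *descent* otherwise.

For a simple reflection $s=s_\alpha$ with minimal parabolic $P_\alpha$, let $Q*s$ be the $K$-orbit of a generic point of $gP_\alpha/B$. Iterating defines $Q*\mathbf w$ for a word $\mathbf w$, and $Q*v$ for $v\in W$ by means of any reduced word. The cross action is $Q\times y=Kg\dot yB/B$.

**(F4)** [RS] The orbit $Q$ is closed if and only if $\theta_Q$ preserves the positive roots. In that case its dual is open and contains $Q$, and
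$$\overline{Q*v}=Kg\,\overline{BvB}/B .$$
Every $K$-orbit is obtained from a closed one by steps $Q\mapsto Q*s$ that raise the dimension by one.

### Combinatorial data

For every word $\mathbf w$ in the simple reflections, reduced or not, put $Q(\mathbf w)=(KB/B)*\mathbf w$. Define a subgroup $\Gamma(\mathbf w)\subset Y$ by $\Gamma(\emptyset)=0$ and
$$
\Gamma(\mathbf w s_\alpha)=
\begin{cases}
s_\alpha\Gamma(\mathbf w)&\text{if $\alpha$ is a complex ascent,}\\
\Gamma(\mathbf w)+\mathbb Z(\alpha^\vee-\theta_{Q(\mathbf w)}\alpha^\vee)&\text{if $\alpha$ is a complex descent,}\\
\Gamma(\mathbf w)&\text{if $\alpha$ is compact imaginary,}\\
\Gamma(\mathbf w)+\mathbb Z\alpha^\vee&\text{if $\alpha$ is real or noncompact imaginary.}
\end{cases}\tag{1}
$$
The type of $\alpha$ is taken with respect to $Q(\mathbf w)$.

Fix dual orbits $\mathcal O$ and $Q$, an element $w\in W$, and a reduced word $\mathbf w$ for $w$. Assume $\mathcal O\cap\mathcal C_w\ne\emptyset$. By [EL], this means $Q\subset\overline{Q(\mathbf w)}$.

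Starting from $Q$, apply complex ascents until none remains. This terminates because the dimension grows. Let $\mathbf u$ be the word used, $u$ its product, and $Q^\sharp=Q*\mathbf u$. Let $J$ be the set of imaginary simple roots of $Q^\sharp$, with Weyl group $W_J$ and coroot lattice $Y_J$. Put
$$
\Gamma=\Gamma(\mathbf{wu})+Y_J,\qquad
\Lambda=u\big(\Gamma\cap Y^-_{Q^\sharp}\big),\qquad
\mu=\big[\Gamma:(\Gamma\cap Y^-_{Q^\sharp})\oplus Y_J\big].
$$

We will see that $Q(\mathbf{wu})=Q^\flat*v$ for some $Q^\flat\in Q^\sharp\times W_J$ and $v\in W_J$. Choose such a pair. Let $W_c\subset W_J$ be generated by the reflections in the compact imaginary roots of $Q^\flat$, and put
$$
\nu=\#\{\,W_c\,y\ :\ y\le v,\ \ Q^\flat\times y=Q^\sharp\,\}.
$$

Finally, put $\theta_w=w^{-1}\theta w$ on $\mathfrak a$, let
$$E=\ker(\theta_Q+\theta_w)\subset\mathfrak a,$$
and let $p:\mathfrak a\to E$ be the orthogonal projection. Write $x\in\mathfrak a$ as $x_++x_-$ with $\theta_wx_\pm=\pm x_\pm$. Then
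$$\epsilon(x)=\exp\big(w(x_-+2\pi i\,x_+)\big)$$
defines a surjective homomorphism $\mathfrak a\to H^\tau$.

**Theorem 1.** *Assume $\mathcal O\cap\mathcal C_w\neq\emptyset$.*

1. *The intersection $\mathcal O\cap\mathcal C_w$ has exactly $\nu/\mu$ connected components. This number is a power of two and is at most $2^{\lfloor\operatorname{rank}G/2\rfloor}$.*
2. *The group $p(\Lambda)$ is a full lattice in $E\cap\mathfrak a_Q^-$. For every component $\Sigma$ there is a smooth fibre bundle*
$$\Sigma\longrightarrow E/p(\Lambda)$$
*whose fibres are exactly the symplectic leaves in $\Sigma$.*
3. *The element $\epsilon(x)$ acts on the leaf space $E/p(\Lambda)$ by translation by $-2p(x)$. Hence every leaf in $\mathcal O\cap\mathcal C_w$ has the same stabilizer in $H^\tau$, namely $\{\epsilon(x):2p(x)\in p(\Lambda)\}$.*

The dimension of $E$ is the number $\delta_{z,w}$ of [FL]. So the main theorem of [FL] follows from part 2 by taking dimensions. The bundle map is constructed in §7, and partial flag manifolds are treated in §8.

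## 3. Two phase maps

For a simple root $\alpha$, identify its root subgroup with $SL_2$, compatibly with $c$. Put
$$x_\alpha(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad y_\alpha(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad \dot s_\alpha=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Let $U_\alpha$ be the unipotent radical of $P_\alpha$. For any word $\mathbf w=(s_{\alpha_1},\dots,s_{\alpha_l})$ with product $w$, put
$$\gamma(z)=x_{\alpha_1}(z_1)\dot s_{\alpha_1}\cdots x_{\alpha_l}(z_l)\dot s_{\alpha_l},\qquad z\in\mathbb C^l .$$
Moving an element of $B$ through the factors defines an action of $B$ on $\mathbb C^l$ with
$$b\,\gamma(z)\in\gamma(b\cdot z)\,w^{-1}(h)\,N\qquad(b\in hN,\ h\in H).\tag{2}$$
Define
$$R(\mathcal O,\mathbf w)=\{z:\gamma(z)B\in\mathcal O\},\qquad \Omega_{\mathbf w}=\{z:\gamma(z)B\in Q(\mathbf w)\}.$$
If $\mathbf w$ is reduced, then $R(\mathcal O,\mathbf w)\cong\mathcal O\cap\mathcal C_w$. The set $\Omega_{\mathbf w}$ is locally closed and, by induction on $l$, dense. Hence it is Zariski open.

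Let $g$ represent $\mathcal O$ and $Q$. Since $B\cap\theta_gB=H\ltimes(N\cap\theta_gN)$, we have $G^{\theta_g}\cap B\subset H^{\theta_Q}N$. Likewise $G^{\tau_g}\cap B\subset H^{\sigma_Q}N$. So there are well-defined smooth maps
$$
\begin{aligned}
\phi&:KgB\to H,& \phi(kghn)&=h\,\theta_Q(h)^{-1},\\
\chi&:G_0gB\to H,& \chi(g_0ghn)&=h\,\sigma_Q(h)^{-1}.
\end{aligned}
$$
Changing the representative multiplies them by constants. Composing with $\gamma$ gives maps
$$\phi_{\mathbf w}:\Omega_{\mathbf w}\to H,\qquad \chi:R(\mathcal O,\mathbf w)\to H,$$
where the first uses the orbit $Q(\mathbf w)$. The second takes values in
$$\exp(\mathfrak a_Q^+\oplus2\pi i\,\mathfrak a_Q^-)\cong\mathfrak a/Y_Q^- .\tag{3}$$

We will often use that the inclusion of a nonempty Zariski open subset of a smooth irreducible complex variety is surjective on $\pi_1$.

**Lemma 2.** *The image of $\pi_1(\Omega_{\mathbf w})$ under $\phi_{\mathbf w}$ is $\Gamma(\mathbf w)$.*

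*Proof.* We induct on the length of the word. Let $s=s_\alpha$, and let $g$ represent $Q=Q(\mathbf w)$. We may compute the image for $\mathbf ws$ on the open set $\Omega_{\mathbf ws}\cap(\Omega_{\mathbf w}\times\mathbb C)$, whose fundamental group also surjects onto $\pi_1(\Omega_{\mathbf w})$. If $\gamma(z)=kghn$ with $n\in x_\alpha(t_0)U_\alpha$, then
$$\gamma(z,t)\in k\,g\,x_\alpha(t')\,\dot s\,s(h)\,N,\qquad t'=\alpha(h)(t+t_0).\tag{4}$$

*Complex ascent.* For $Z\in\mathfrak g_\alpha$ we have $\theta_gZ\in\operatorname{Lie}U_\alpha$. Exponentiating $Z+\theta_gZ$ gives $x_\alpha(t')\in G^{\theta_g}U_\alpha$. So $g\dot s$ represents $Q*s$, and $\theta_{Q*s}=s\theta_Qs$. By (4), $\phi_{\mathbf ws}(z,t)=s(\phi_{\mathbf w}(z))$.

*Complex descent.* In the same way, $y_\alpha(\mathbb C)\subset G^{\theta_g}U_\alpha$. Thus $Q*s=Q$. Also $g\dot sB\notin Q$, because $s\theta_Qs\ne\theta_Q$. So $-t_0=-t_0(z)$ is the unique excluded value of $t$, and it depends continuously on $z$. The identity
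$$x_\alpha(t')\dot s=y_\alpha(1/t')\,\alpha^\vee(t')\,x_\alpha(-1/t')$$
and (4) give
$$\phi_{\mathbf ws}(z,t)=\phi_{\mathbf w}(z)\cdot(\alpha^\vee-\theta_Q\alpha^\vee)(t+t_0(z)).$$
Here $(z,t+t_0(z))$ ranges over $\Omega_{\mathbf w}\times\mathbb C^*$.

*Compact imaginary.* The root $SL_2$ lies in $G^{\theta_g}$, and $\phi_{\mathbf ws}(z,t)=\phi_{\mathbf w}(z)$.

*Real or noncompact imaginary.* The fixed group of $\theta_g$ in the root $SL_2$ is $SO(q)$, for a nondegenerate binary quadratic form $q$. Let $a\in SU_2$ represent its open orbit $\{q\neq0\}\subset\mathbb P^1$. Then $ga$ represents $Q*s$. The involution $\theta_{Q*s}$ is $\theta_Q$ or $s\theta_Q$, and it sends $\alpha^\vee$ to $-\alpha^\vee$.

If $q(t',1)\ne0$, then $x_\alpha(t')\dot s\in SO(q)\,a\,\alpha^\vee(b)\,x_\alpha(\mathbb C)$ for some $b\in\mathbb C^*$. Comparing first columns shows that $b^2$ is a constant multiple of $q(t',1)$. By (4),
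$$\phi_{\mathbf ws}(z,t)=\alpha^\vee(b^2)\;s(h)\,\theta_{Q*s}(s(h))^{-1}.$$
This is congruent to $\phi_{\mathbf w}(z)$ modulo $\alpha^\vee(\mathbb C^*)$. As $\alpha^\vee$ is primitive in $Y$, the new image agrees with the old one modulo $\mathbb Z\alpha^\vee$. It contains $\alpha^\vee$, since $q(t',1)$ has a simple zero.

In each case we obtain (1). ∎

**Lemma 3.** *Let $s=s_\alpha$ be a complex ascent for $Q$, and let $\mathcal O'$ be dual to $Q*s$. For every word $\mathbf w$, forgetting the last coordinate is a homeomorphism*
$$R(\mathcal O',\mathbf ws)\to R(\mathcal O,\mathbf w).$$
*It identifies the phase map $\chi'$ of $\mathcal O'$ with $s\circ\chi$.*

*Proof.* We have $\tau_g\mathfrak g_{-\alpha}=\mathfrak g_{\theta_Q\alpha}\subset\operatorname{Lie}U_\alpha$, so $y_\alpha(\mathbb C)\subset G^{\tau_g}U_\alpha$. Hence the line $gP_\alpha/B$ lies in $\mathcal O$, except for the single point $g\dot sB\in\mathcal O'$. Every fibre of $X\to G/P_\alpha$ that meets $\mathcal O$ or $\mathcal O'$ is a $G_0$-translate of this line.

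As $t$ varies, $\gamma(z,t)B$ runs once over the fibre through $\gamma(z)B$, omitting that point. So the map is bijective. If $\gamma(z)=g_0ghn$, then (4) holds with $g_0$ in place of $k$. It shows that the inverse is the continuous map $z\mapsto(z,-t_0)$, and that $\gamma(z,-t_0)\in g_0\,g\dot s\,s(h)N$. With the representative $g\dot s$, this gives $\chi'=s\circ\chi$. ∎

The next lemma uses the Iwasawa decomposition of $K$, as in [EL, §5].

**Lemma 4.** *Let $Z_{\mathcal O}=\{(k,z)\in K\times\mathbb C^l:k\gamma(z)B\in\mathcal O\}$. Then $z\mapsto(1,z)$ induces a homotopy equivalence $R(\mathcal O,\mathbf w)\to K_0\backslash Z_{\mathcal O}$. The map $(k,z)\mapsto\chi(k\gamma(z))$ extends $\chi$ to $K_0\backslash Z_{\mathcal O}$.*

*Proof.* The group $B_K^+=K\cap\exp(\mathfrak a)N$ is contractible, and multiplication $K_0\times B_K^+\to K$ is a diffeomorphism. By (2), the map $(b,z)\mapsto(b,b\cdot z)$ identifies $K_0\backslash Z_{\mathcal O}$ with $B_K^+\times R(\mathcal O,\mathbf w)$. The last assertion holds because $K_0\subset G_0$. ∎

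## 4. A connectedness lemma for open orbits

We combine the Matsuki flow with a contraction argument of Białynicki-Birula type. No properness is assumed.

**Lemma 5.** *Let $C$ be a closed $K$-orbit and $D$ its dual open orbit. Let $V$ be a smooth irreducible $K$-variety and $f:V\to X$ an equivariant morphism. Then $f^{-1}(D)\neq\emptyset$ if and only if $C\subset\overline{f(V)}$.*

*Moreover, every path in $V$ with endpoints in $f^{-1}(D)$ is homotopic, relative to its endpoints, to a path in $f^{-1}(D)$. In particular, $f^{-1}(D)$ is empty or connected.*

*Proof.* If $C\subset\overline{f(V)}$, then $f(V)$ meets the neighbourhood $D$ of $C$. Conversely, by (F3), the closure of any $K$-orbit meeting $D$ contains $C$.

Let $g$ represent $C$, and let $2\rho^\vee$ be the sum of the positive coroots. By (F4), the cocharacter $\lambda=g(-2\rho^\vee)g^{-1}$ takes values in $K$. It acts linearly, with positive weights, on the big cell $\mathcal U=gN^-B/B\cong\mathfrak n^-$. Choose a polydisc $\mathbb B\subset\mathcal U\cap D$ centred at $gB$, with $\lambda(t)\mathbb B\subset\mathbb B$ for $0<t\le1$.

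Each $\zeta\in f^{-1}(D)$ can be joined inside $f^{-1}(D)$ to $f^{-1}(\mathbb B)$. Indeed, a finite segment of the flow line of $f(\zeta)$ reaches the neighbourhood $K_0\mathbb B$ of $C$. This segment lies in $D\cap Kf(\zeta)$, so it has the form $k(t)f(\zeta)$ for a path $k(t)$ in $K$ starting at $1$. Follow the path $k(t)\zeta$, and then move by a path in the connected group $K_0$.

It therefore suffices to treat a path $\beta$ with endpoints in $f^{-1}(\mathbb B)$. The complement of $f^{-1}(\mathcal U)$ is a proper closed subvariety of $V$, so after a homotopy $\beta$ lies in $f^{-1}(\mathcal U)$. For small $\varepsilon>0$, the path $\lambda(\varepsilon)\beta$ lies in $f^{-1}(\mathbb B)$. During the homotopy $\lambda(t)\beta$, $\varepsilon\le t\le1$, both endpoints stay in $f^{-1}(\mathbb B)$. Concatenating their tracks with $\lambda(\varepsilon)\beta$ gives the required path. ∎

## 5. Components and periods

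**Proposition 6.** *In the situation of Theorem 1, the intersection $\mathcal O\cap\mathcal C_w$ has $\nu/\mu$ components, and $\nu\le2^{\lfloor\operatorname{rank}G/2\rfloor}$. Every component $\Sigma$ satisfies $\chi_*\pi_1(\Sigma)=\Lambda$.*

*Proof.* By Lemma 3 we may replace $(Q,\mathbf w)$ by $(Q^\sharp,\mathbf{wu})$. This replaces $\chi$ by $u^{-1}\circ\chi$. So assume that $Q$ has no complex ascent, that $\mathbf w$ is an arbitrary word, and that $R=R(\mathcal O,\mathbf w)\ne\emptyset$. Now $\Gamma=\Gamma(\mathbf w)+Y_J$. Let $g$ represent $Q$, and write $\vartheta=\theta_g$.

**Step 1. A real parabolic subgroup.** Let $P\supset B$ be the parabolic subgroup of type $J$. Let $M\supset H$ be its Levi subgroup and $M'$ the derived group of $M$. Put $B_M=B\cap M$ and $X_M=M/B_M=P/B$.

The involution $\vartheta$ fixes the roots in $J$. It sends every other simple root to a negative root outside their span. Hence $\vartheta(P)$ is opposite to $P$, while $\tau_g$ preserves $P$ and $M$. It follows that:

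* $KgP/P$ is open in $G/P$, and $G^\vartheta\cap P=K_M:=M^\vartheta$;
* $G_0gP/P=K_0gP/P$, by the Iwasawa decomposition of $G_0$;
* $\mathcal O\cap gX_M=gD$, where $D=M^{\tau_g}B_M/B_M$.

Put $K'=(M')^\vartheta$, which is connected by (F1), and $K_{M,c}=K_M\cap G_c$. The torus $H\cap M'$ has cocharacter lattice $Y_J$ and lies in $K'$.

Let $H^-=\{h\vartheta(h)^{-1}:h\in H\}$. This torus has cocharacter lattice $Y_Q^-$. Define a homomorphism
$$\omega:M\to M/M'=H/(H\cap M')\to H^-,$$
where the last arrow is $h\mapsto h\vartheta(h)^{-1}$. Its kernel is $H^\vartheta M'$. Let $j:H^-\to M/M'$ be the natural map. Then $j\omega(m)=m\vartheta(m)^{-1}$ modulo $M'$, so $\omega$ induces an embedding
$$A:=K_M/H^\vartheta K'\ \hookrightarrow\ \ker j=H^-\cap M'.\tag{5}$$
The elements of $\ker j$ are both fixed and inverted by $\vartheta$. They are therefore $2$-torsion points of both tori $H^-$ and $H\cap M'$, whose dimensions add up to at most $\operatorname{rank}G$. Thus $A$ is an elementary abelian $2$-group, and
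$$|A|\le2^{\lfloor\operatorname{rank}G/2\rfloor}.\tag{6}$$
Being finite, $A$ is a quotient of $K_{M,c}$.

The torus $H$ acts on $X_M$ through $H\cap M'$. So $A$ permutes the $K'$-orbits in $X_M$. It acts freely on the set of closed ones. Indeed, an element of $K_M$ preserving a closed orbit can be modified by $K'$ so that it fixes an $H$-fixed point. It then lies in the $\vartheta$-fixed subgroup of a $\vartheta$-stable Borel subgroup of $M$ containing $H$, hence in $H^\vartheta K'$.

Let $C_1=K'B_M/B_M$, a closed orbit, and let $D_1$ be the dual $(M')^{\tau_g}$-orbit. Since $K_{M,c}$ meets every component of $M^{\tau_g}$,
$$g^{-1}Q\cap X_M=\bigsqcup_{a\in A}aC_1,\qquad D=\bigsqcup_{a\in A}aD_1,$$
and $aD_1$ is dual to $aC_1$.

**Step 2. An algebraic model.** Put
$$F=\{(k,z)\in K\times\mathbb C^l:k\gamma(z)\in gP\}.$$
The group $K_M$ acts by $\kappa(k,z)=(g\kappa g^{-1}k,z)$. This makes $F$ a principal $K_M$-bundle over the Zariski open set
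$$\Omega=\{z:\gamma(z)\in KgP\}.$$
This set contains $R$, so it is nonempty. Consequently $Q(\mathbf w)$ lies over $KgP/P$, and $\Omega_{\mathbf w}\subset\Omega$.

Let $m(k,z)\in M$ be the Levi component of $g^{-1}k\gamma(z)$, and let $f=mB_M:F\to X_M$. Both maps are $K_M$-equivariant. Put
$$\bar F=K_{M,c}\backslash F,\qquad \bar F_D=K_{M,c}\backslash f^{-1}(D).$$
By Step 1, $\bar F_D=K_0\backslash Z_{\mathcal O}$. By Lemma 4 we may work with $\bar F_D$ in place of $R$.

**Step 3. Monodromy.** The map $\psi=j\omega m:F\to M/M'$ is $K_M$-invariant, so it descends to $\bar F$ and to $\Omega$.

By (F2) for $M'$, the orbit $Q(\mathbf w)$ has a representative in $gM'$. So $\theta_{Q(\mathbf w)}$ and $\vartheta$ agree on $M/M'$. By the definition of $\phi_{\mathbf w}$, this gives $\psi\equiv\phi_{\mathbf w}$ modulo $M'$ on $\Omega_{\mathbf w}$. The fibres of $\bar F\to\Omega$ are contractible. Lemma 2 therefore yields
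$$\psi_*\pi_1(\bar F)=\Gamma/Y_J\ \subset\ Y/Y_J=\pi_1(M/M').\tag{7}$$

A loop $\ell$ in $\bar F$ lifts to a path in $F$ from some $\zeta$ to $\kappa\zeta$, with $\kappa\in K_{M,c}$. The class of $\kappa$ defines a homomorphism $\varrho:\pi_1(\bar F)\to A$. Applying $\omega m$ to this path gives a lift of $\psi\circ\ell$ through the finite covering $H^-\to j(H^-)$. By (5), this lift is closed exactly when $\varrho(\ell)=1$. Thus
$$\ker\varrho=\psi_*^{-1}\big((Y_Q^-\oplus Y_J)/Y_J\big).\tag{8}$$
By (7) and (8), the group $A'=\operatorname{im}\varrho$ has order $\mu$.

**Step 4. Components.** The group $K_{M,c}$ permutes the components of $F$ transitively. Let $V$ be one of them and $K_V\subset K_{M,c}$ its stabilizer. Then $\bar F=K_V\backslash V$, and the image of $K_V$ in $A$ is $A'$.

The variety $V$ is smooth, irreducible and $K'$-stable, and it surjects onto $\Omega$. Hence $\overline{f(V)}$ is the closure of a $K'$-orbit $Q'\subset g^{-1}Q(\mathbf w)\cap X_M$. Every such $K'$-orbit arises for some choice of $V$. Put
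$$S=\{a\in A:aC_1\subset\overline{Q'}\}.\tag{9}$$
By Lemma 5, applied to $M'$, the components of $V\cap f^{-1}(D)$ are the sets
$$V_a=V\cap f^{-1}(aD_1),\qquad a\in S.$$
The group $K_V$ permutes them through translation by $A'$. So $\bar F_D$ has $|S|/\mu$ components.

We now show that $|S|=\nu$. By (F4) for $M'$, we can write $Q'=C^\flat*v$, where $v\in W_J$ and $C^\flat=K'\dot y_0B_M/B_M$ for some $y_0\in W_J$. Then $Q^\flat=Q\times y_0$ satisfies $Q^\flat*v=Q(\mathbf w)$. This proves the existence statement in §2. Conversely, every pair $(Q^\flat,v)$ as in §2 arises in this way for some $V$.

The closed $K'$-orbits are the sets $K'\dot y_0\dot yB_M/B_M$, indexed by the cosets $W_cy\in W_c\backslash W_J$. By (F4), such an orbit lies in $\overline{Q'}$ if and only if it meets $\dot y_0\overline{B_MvB_M}/B_M$. Both sets are projective and $H$-stable, so they meet if and only if they share an $H$-fixed point. Therefore
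$$\text{the closed orbits in }\overline{Q'}\text{ are indexed by }\{W_cy:y\le v\}.\tag{10}$$
The orbit indexed by $W_cy$ is one of the $aC_1$ exactly when $Q^\flat\times y=Q$. So $|S|=\nu$, and (6) gives the bound on $\nu$.

**Step 5. Periods.** Let $\Sigma$ be the image of $V_a$ in $\bar F_D$. Choose $\zeta\in V_a$ and base all loops at its image.

A loop in $\Sigma$ lifts to a path in $V_a$, so it lies in $\ker\varrho$. Conversely, a loop in $\ker\varrho$ lifts to a path in $V$ with both endpoints in $V_a$, and Lemma 5 deforms this path into $V_a$. So the image of $\pi_1(\Sigma)$ in $\pi_1(\bar F)$ is exactly $\ker\varrho$.

On $\bar F_D$ we have $\chi\equiv m\,\tau_g(m)^{-1}$ modulo $M'$. Hence $\chi/\psi\equiv\vartheta(m\,c(m)^{-1})$. This takes values in the image of $\exp\mathfrak a$ in $M/M'$, which is contractible. So $\chi$ modulo $M'$ is homotopic to $\psi$.

By (7) and (8), the subgroups $\chi_*\pi_1(\Sigma)$ and $\Gamma\cap Y_Q^-$ of $Y_Q^-$ have the same image in $Y/Y_J$. Since $Y_Q^-\cap Y_J=0$, they are equal. ∎

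## 6. The number of components is a power of two

Keep the notation of §5. Since $\mu$ divides $|S|$, it suffices to show that the nonempty set $S$ in (9) is a coset of a subgroup of $A$.

Write $M'=\prod M_i$ with each $M_i$ almost simple, and correspondingly $Q'=\prod Q'_i$ and $C_1=\prod C_{1,i}$. Since $\vartheta$ fixes a maximal torus of $M_i$ pointwise, it acts on $M_i$ as $\operatorname{Ad}(t_i)$, with $t_i^2$ central.

Let $A_i$ be the component group of $(M_i^{\rm ad})^\vartheta$. By (F1), taking the commutator with $t_i$ embeds $A_i$ in the $2$-torsion of the centre of $M_i$. The natural map $A\to\prod A_i$ is injective, because $A$ acts freely on the closed orbits. We have
$$S=A\cap\prod S_i,\qquad S_i=\{a\in A_i:aC_{1,i}\subset\overline{Q_i'}\}.$$
It is enough to show that each $S_i$ is a coset. This is automatic if $|A_i|\le2$.

The centre of $M_i$ is cyclic except in type $D_r$ with $r=2n\ge4$. In that type the fixed algebra of an inner involution is $\mathfrak{gl}_r$ or $\mathfrak{so}_{2k}\oplus\mathfrak{so}_{2r-2k}$. The group $A_i$ has order at most $2$ except for $\mathfrak{so}_{2n}\oplus\mathfrak{so}_{2n}$. There $A_i\cong(\mathbb Z/2)^2$, generated by the nonidentity component of $S(O_{2n}\times O_{2n})$ and the interchange of the two blocks. We must show that $|S_i|\ne3$ in this case.

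The closed orbits are indexed by $(W(D_n)\times W(D_n))\backslash W(D_r)$. Encode the coset of a signed permutation $y$ by a *state* $(h,\eta)$, defined as follows.

* The *path* $h=(h_0,\dots,h_r)$ has $h_0=h_r=0$. Its $j$-th step is $+1$ or $-1$ according as $y(e_j)$ lies in the first or the second block.
* The sign $\eta$ is the product of the signs of those $y(e_j)$ that lie in the first block.

For $j<r$, right multiplication by $s_j$ interchanges steps $j$ and $j+1$. It changes at most the coordinate $h_j$. The reflection $s_r$ changes the signs of $h_{r-1}$ and $\eta$ if $h_{r-2}=0$, and does nothing otherwise. The $A_i$-orbit of $(h,\eta)$ is $\{(\pm h,\pm\eta)\}$.

By (10) and the subword description of the Bruhat order, the next lemma completes the proof of Theorem 1(1).

**Lemma 7.** *Let $\mathcal M$ be obtained from a single state by a sequence of operations $\mathcal M\mapsto\mathcal M\cup\mathcal Ms_j$. Then $\mathcal M$ does not meet any $A_i$-orbit in exactly three states.*

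*Proof.* A *box* is a set of paths $I=\{h:h^-\le h\le h^+\}$, where $h^-\le h^+$ are paths. For $j<r$, the set $I\cup Is_j$ is obtained from $I$ by dropping the constraint on $h_j$. Indeed, a path that violates only the upper bound at $j$ has a peak of height $h_j^++2$ there, and $s_j$ moves it into $I$. The lower bound is symmetric. Since paths are closed under pointwise minimum and maximum, $I\cup Is_j$ is again a box.

The operations $s_{r-1}$ and $s_r$ do nothing until the set contains a state with $h_{r-2}=0$. Delete any earlier occurrences of them. The bijection $(h,\eta)\mapsto(h,h_{r-1}\eta)$ interchanges $s_{r-1}$ and $s_r$, commutes with the other $s_j$, and preserves $A_i$-orbits. So we may assume that the first remaining occurrence, if there is one, is $s_{r-1}$. If $s_r$ never occurs, then $\eta$ is constant on $\mathcal M$ and we are done.

Let $\mathcal P_k$ be the set of paths whose final run of equal steps has length at most $k$. It is stable under $h\mapsto-h$, and under $s_j$ for $j<r$ with $j\ne r-k-1$. We claim that from the first occurrence of $s_r$ onwards,
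$$\mathcal M=\big(I\times\{\eta_0\}\big)\ \cup\ \big((I\cap\mathcal P_k)\times\{-\eta_0\}\big),\tag{11}$$
where $k\ge1$ and $I$ is a box that meets $\mathcal P_1$ and imposes no constraint on $h_{r-1}$.

Just after the first $s_r$, this holds with $k=1$. A set of the form (11) is stable under $s_{r-1}$ and $s_r$. For $j\le r-2$ with $j\neq r-k-1$, the operation $s_j$ replaces $I$ by $I'=I\cup Is_j$ and keeps $k$.

For $j=r-k-1$ we check that
$$(I\cap\mathcal P_k)\cup(I\cap\mathcal P_k)s_j=I'\cap\mathcal P_{k+1}.$$
Both sides are $s_j$-stable, and the left side is contained in the right. For the converse it suffices to consider $h\in I\cap(\mathcal P_{k+1}\setminus\mathcal P_k)$. Up to an overall sign,
$$(h_{j-1},h_j,h_{j+1})=(k,k+1,k).$$
The box $I$ contains a path of $\mathcal P_1\subset\mathcal P_k$, so $h_j^-\le k-1$. Hence $hs_j\in I\cap\mathcal P_k$. This proves (11).

A set of the form (11) meets $\{(\pm h,\pm\eta)\}$ in either $|I\cap\{\pm h\}|$ or $2|I\cap\{\pm h\}|$ states. Neither number can be three. ∎

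## 7. The leaves

We prove parts 2 and 3 of Theorem 1. Return to the original $\mathcal O$ and $Q$ and the reduced word $\mathbf w$. Identify $R(\mathcal O,\mathbf w)$ with $\mathcal O\cap\mathcal C_w$, and write $\sigma=\sigma_Q$.

We use the following result of Lu and Yakimov [LY, §2], stated for our splitting. Put $G^*=\exp(\mathfrak h^{-\tau})N$.

> If $L\subset G$ is a closed subgroup with coisotropic Lie algebra, the $r$-matrix of the splitting defines a Poisson structure on $G/L$. All $G_0$-orbits and $G^*$-orbits are unions of leaves. If the Lie algebra of $L$ is Lagrangian, the leaves are exactly the connected components of the intersections of $G_0$-orbits with $G^*$-orbits.

Take $L=H^\sigma N$, whose Lie algebra is Lagrangian. The projection $G/L\to X$ is $G$-equivariant, hence Poisson. Since $G^{\tau_g}\cap B\subset L$, it maps $G_0gL/L$ isomorphically onto $\mathcal O$.

If $\gamma(z)\in G_0ghN$, the point of $G_0gL/L$ over $\gamma(z)B$ is $\gamma(z)h^{-1}L$. As $\gamma(z)\in N\dot wN$ for a fixed representative $\dot w$, the $G^*$-orbit of this point determines, and is determined by, the class of $h$ in
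$$H\big/\big(H^\sigma\exp(w^{-1}\mathfrak h^{-\tau})\big).$$

The map $h\mapsto h\sigma(h)^{-1}$ identifies $H/H^\sigma$ with the group $\mathfrak a/Y_Q^-$ of (3). Explicitly,
$$\exp(\xi+2\pi i\eta)\longmapsto(1+\theta_Q)\xi+(1-\theta_Q)\eta\qquad(\xi,\eta\in\mathfrak a).\tag{12}$$
The subspace $w^{-1}\mathfrak h^{-\tau}$ is given by $\theta_w\xi=\xi$ and $\theta_w\eta=-\eta$. On it, the right side of (12) equals $(\theta_Q+\theta_w)(\xi-\eta)$. Since $\theta_Q+\theta_w$ is self-adjoint, its image is $E^\perp$. We conclude that the leaves are the connected components of the fibres of
$$\bar\chi=p\circ\chi:\ \mathcal O\cap\mathcal C_w\longrightarrow E/p(Y_Q^-).\tag{13}$$

The subspace $E$ is rational and stable under $\theta_Q$ and $\theta_w$. So $p$ commutes with both involutions, and $p(Y_Q^-)$ is a full lattice in $E\cap\mathfrak a_Q^-$. By (2) and (12), acting by $\epsilon(x)$ translates $\chi$ by
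$$-(1+\theta_Q)x_--(1-\theta_Q)x_+ .$$
Since $\theta_Q=-\theta_w$ on $E$, it translates $\bar\chi$ by $-2p(x)$.

Let $\Sigma$ be a component. By Proposition 6, $\bar\chi_*\pi_1(\Sigma)=p(\Lambda)$. For $x\in Y$ fixed by $\theta_w$, the orbits of the circle $\epsilon(\mathbb Rx)$ are loops in $\Sigma$, so $2p(x)\in p(\Lambda)$. These vectors span $E\cap\mathfrak a_Q^-$. Thus $p(\Lambda)$ is a full lattice in that space.

The restriction of $\bar\chi$ to $\Sigma$ therefore lifts through the finite covering $E/p(\Lambda)\to E/p(Y_Q^-)$ to a smooth map
$$\tilde\chi:\Sigma\to E/p(\Lambda),$$
which is surjective on $\pi_1$. By uniqueness of path lifting,
$$\tilde\chi(\epsilon(x)z)=\tilde\chi(z)-2p(x).$$
So $\tilde\chi$ is equivariant for an action that is transitive on its target, and it is a fibre bundle. Its total space is connected and it is surjective on $\pi_1$. By the homotopy exact sequence, its fibres are connected.

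Each fibre of $\bar\chi|_\Sigma$ is a disjoint union of $[p(Y_Q^-):p(\Lambda)]$ fibres of $\tilde\chi$. These are closed and connected, so they are its components, that is, the symplectic leaves. This proves part 2, and the equivariance formula proves part 3. ∎

## 8. Consequences and examples

**Corollary 8 (all flag manifolds).** *Let $P_I\supset B$ be a parabolic subgroup, and give $G/P_I$ the Poisson structure defined by the same splitting. Its symplectic leaves are exactly the images of the leaves in Theorem 1 for which $w$ is minimal in $wW_I$. Each occurs once, and the projection is a symplectomorphism on it.*

*Proof.* We argue as Goodearl and Yakimov [GY] do in the holomorphic case. The Schubert cells of $G/P_I$ are $G^*$-orbits, hence unions of leaves. For $w$ minimal in $wW_I$, the Poisson map $X\to G/P_I$ restricts to a diffeomorphism from $\mathcal C_w$ onto the corresponding cell. ∎

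**Corollary 9.** *If $\mathcal O$ is open or closed, every nonempty intersection $\mathcal O\cap\mathcal C_w$ is connected.*

*Proof.* If $\mathcal O$ is open, apply Lemma 5 to $V=K\times\mathbb C^l$ and use Lemma 4. If $\mathcal O$ is closed, then $Q=Q^\sharp$ is open. So $g^{-1}Q\cap X_M$ is irreducible, and $A=1$ in §5. ∎

**Corollary 10.** *Let $G_0=SU(a,b)$, with any Vogan diagram. Then every nonempty $\mathcal O\cap\mathcal C_w$ is connected. Its leaf space is the torus $\mathfrak a_Q^-/Y_Q^-$, and the leaves are the fibres of (13).*

*Proof.* Each $\theta_Q$ is an involutive permutation, and $Y_Q^-$ has the basis $e_i-e_j$ indexed by its $2$-cycles. A complex ascent conjugates the permutation. A noncompact step adds the $2$-cycle $s_\alpha$. The other steps change nothing. So (1) gives $\Gamma(\mathbf w)=Y^-_{Q(\mathbf w)}$ for every word.

Now $\theta_{Q(\mathbf{wu})}\in W_J\theta_{Q^\sharp}$, and $W_J$ fixes $Y^-_{Q^\sharp}$ pointwise. Hence $\Gamma\supset Y^-_{Q^\sharp}$ and $\Lambda=Y_Q^-$. Also $\theta_w=1$, so $E=\mathfrak a_Q^-$.

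Finally, in (5), the torus $H^-$ is supported on the coordinates moved by $\vartheta$, while $H\cap M'$ is supported on the fixed ones. So $A=1$. ∎

**Example 11 (the bound is sharp).** Let $G_0\cong SL_{2m+1}(\mathbb R)$, so that $G$ has rank $2m$. The $K$-orbits correspond bijectively to involutions $\pi\in S_{2m+1}$, with $\theta_Q=-\pi$ [RS]. There is one closed orbit, and all imaginary roots are noncompact.

Take $\pi=(1\,2)(3\,4)\cdots(2m-1\ \,2m)$. Then $Q$ has no complex ascent, and $J=\{\alpha_1,\alpha_3,\dots,\alpha_{2m-1}\}$. Choose a word $\mathbf w'$ that leads from the closed orbit to $Q$ and raises the dimension at each step. Both orbits have an $m$-dimensional $+1$-eigenspace in $\mathfrak a$, and a noncompact step would lower that dimension. So all the steps are complex ascents, and $\Gamma(\mathbf w')=0$.

The word $\mathbf w=\mathbf w's_1s_3\cdots s_{2m-1}$ also raises the dimension at each step, so it is reduced. We have $\Gamma=Y_J$, so $\mu=1$. Take $Q^\flat=Q$ and $v$ the longest element of $W_J$. Then $W_c=1$ and $Q\times y=Q$ for all $y\in W_J$, so $\nu=2^m$. Thus $\mathcal O\cap\mathcal C_w$ has exactly $2^m$ components. Adding a factor $SU(2)$ shows that the bound is also attained in odd rank.

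**Example 12 (both lattice corrections occur).** Let $G_0\cong SL_3(\mathbb R)$. View a flag as a point on a line in $\mathbb P^2$, with base flag $(x_0,\ell_0)$.

Let $\mathcal O$ consist of the flags with real line and nonreal point. Then $Q=Q^\sharp$, $J=\{\alpha_1\}$ and $Y_Q^-=\mathbb Z(\alpha_1^\vee+2\alpha_2^\vee)$. The theorem gives:

| $w$ | $\Gamma(\mathbf w)$ | $\nu$ | $\mu$ | components |
|---|---|---|---|---|
| $s_2$ | $0$ | 1 | 1 | 1 |
| $s_2s_1$ | $\mathbb Z\alpha_1^\vee$ | 2 | 1 | 2 |
| $s_1s_2$ | $\mathbb Z\alpha_2^\vee$ | 2 | 2 | 1 |
| $s_1s_2s_1$ | $Y$ | 2 | 2 | 1 |

The middle rows can be checked directly. For $s_2s_1$, the line must be the real line through $x_0$, and the point ranges over its two half-planes with $x_0$ removed. For $s_1s_2$, the point ranges over $\ell_0$ minus $x_0$ and the unique real point of $\ell_0$, which is a copy of $\mathbb C^*$.

Now let $\mathcal O$ be the orbit of real flags and $w=s_2s_1$. Then $\Lambda=\mathbb Z\alpha_1^\vee$, $E=\mathbb R\alpha_1^\vee$ and $p(Y_Q^-)=\tfrac12\mathbb Z\alpha_1^\vee$. The intersection is a circle, and each fibre of (13) consists of two leaves. So $\Lambda$ cannot be replaced by $Y_Q^-$ in Theorem 1.
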